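\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\newcommand{\Autbr}{\Aut^{\rm br}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}
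\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\gr}{{\rm gr}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\id}{{\rm id}}
\newcommand{\res}{{\rm res}}

\begin{document}
\title[Autoequivalences at arbitrary roots of $1$]{Autoequivalences of braided categories attached to small quantum groups at arbitrary roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every semisimple group $G$ and every root of unity $q$, we determine the group of braided autoequivalences and the Brauer-Picard group of the finite braided category obtained from $\Rep G_q$ by de-equivariantization. At even orders the answer differs from the one expected by Davydov, Etingof and Nikshych by an explicit finite group, which in most types is nontrivial for infinitely many orders.
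\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$. Fix a semisimple algebraic group $G$ over $k$ and a root of unity $q$ of order $\ell$. Let $\Rep G_q$ be the braided category of finite dimensional representations of Lusztig's divided power quantum group. The largest Tannakian subcategory of its M\"uger center is $\Rep\check G$ for a semisimple group $\check G$, and de-equivariantization by $\check G$ produces a finite braided tensor category $\C(G,q)$ \cite{AG,N1,N2}. In general $\C(G,q)$ is the representation category of a quasi-Hopf algebra and may have no fiber functor. At even orders one obtains in this way the modular categories studied in logarithmic conformal field theory \cite{CGR,GLO}. Our goal is to compute the group $\Autbr(\C(G,q))$ of braided autoequivalences, with no restriction on $G$ or $q$.

Suppose that $G$ is simple and adjoint, and that $\ell$ is odd, prime to the determinant of the Cartan matrix, and prime to $3$ in type $G_2$. Then $\C(G,q)$ is the representation category of Lusztig's Hopf algebra $\mathfrak u_q(\g)$. Davydov, Etingof and Nikshych \cite{DEN} proved that in this case the group is $\Gamma\ltimes G$, where $\Gamma$ is the group of diagram automorphisms, provided that $\ell$ is large enough. The case of $\mathfrak{sl}_2$ is due to Bichon \cite{Bi}. Now let $G$ be simple and simply connected, with lacing number $d$, and let $\ell=2dr$. Then $\check G$ is the Langlands dual group $G^L$, and the expectation stated in \cite[Section 1]{DEN} is that, at least for large $\ell$,
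\begin{equation}\label{expected}
\Autbr(\C(G,q))\cong\Gamma\ltimes G^L .
\end{equation}
To our knowledge this question has remained open.

We show that \eqref{expected} is false in general. The correct formula, valid for all $\ell=2dr>2$, is
\[
\Autbr(\C(G,q))\cong\Gamma\ltimes(\Sigma\times G^L),
\]
where $\Sigma$ is a finite group which we compute in every type (Theorem \ref{even}). For $SL_2$ the group $\Sigma$ is nontrivial exactly when $r\equiv2\pmod 4$, and for ${\rm Spin}_{4m}$, $m\ge2$, it is never trivial. Formula \eqref{expected} holds for all $r$ in types $E_8,F_4,G_2,C_{4m}$, and fails for infinitely many $r$ in each of the other types.

This is a special case of our main result, Theorem \ref{main}, which covers all $G$ and $q$. Let $X\supset Y$ be the character lattices of $G$ and $\check G$. The finite group $\Lambda=X/Y$ carries the quadratic form $\bq(\lambda)=q^{(\lambda,\lambda)}$. It also carries a multiset $\bar\Pi$, which is the image of the set of simple roots unless $\ell$ is very small. We prove that there is an exact sequence
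\[
1\to\bP^\circ\to\Autbr(\C(G,q))\to\Aut(\Lambda,\bq,\bar\Pi)\to1,
\]
in which $\bP^\circ$ is a semisimple group with an explicit root datum. We also prove that the triple $(\Lambda,\bq,\bar\Pi)$ is a complete invariant of the braided category $\C(G,q)$. For simple $G$ the group $\bP^\circ$ is the image of $\check G$, except in one infinite family and four further cases, where it is larger (Proposition \ref{exceptions}). In the setting of \cite{DEN} the theorem needs no lower bound on $\ell$.

As a consequence we compute the Brauer-Picard group of $\C(G,q)$, again for all $G$ and $q$ (Theorem \ref{brpic}). When $\C(G,q)$ is factorizable, we also find its Picard group and its group of all tensor autoequivalences (Theorem \ref{nonbraided}); unlike in \cite{DEN}, these need not be braided. We do not compute these two groups in the non-factorizable case.

The proof in \cite{DEN} equivariantizes by all of $\check G$ and then specializes from generic $q$ or uses explicit presentations. We equivariantize only by a one-parameter subgroup. The resulting grading forces an autoequivalence to preserve a dual Verma module, which is a commutative algebra, and the Borel part can be recovered from this algebra. The passage from commutative algebras to Borel parts and Yetter-Drinfeld modules is used by Creutzig, Lentner and Rupert \cite{CLR}. Natural subgroups of the Brauer-Picard group of a quantum Borel subalgebra were studied by Lentner and Priel \cite{LP}, and the case of exterior algebras was settled by Bontea and Nikshych \cite{BN}. The elements of $\Sigma$ are analogs of the simple current automorphisms of rational conformal field theory \cite{KS,EM}.

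Here is the plan. Section \ref{prelim} collects preliminaries and describes $\C(G,q)$ by Yetter-Drinfeld modules. Section \ref{graded} classifies equivalences of such categories that respect a grading. Section \ref{mainsec} proves the main theorem, and Section \ref{simple} makes it explicit for simple groups. Section \ref{bp} treats Brauer-Picard groups and tensor autoequivalences.

\section{Preliminaries and auxiliary results}\label{prelim}

\subsection{Autoequivalences and pointed categories}

We use the terminology of \cite{EGNO}. For a finite braided tensor category $\C$, the groups $\Aut(\C)\supset\Autbr(\C)$ of isomorphism classes of tensor and braided autoequivalences are affine algebraic groups \cite[Proposition 3.1]{DEN}. Identity components are denoted by the superscript $\circ$.

An abelian group $\Lambda$ with a quadratic form $\bq:\Lambda\to k^\times$ determines a pointed semisimple braided category $\V(\Lambda,\bq)$. We regard its objects as $\Lambda$-graded vector spaces and call the $\Lambda$-degrees \emph{weights}. Put $b(x,y)=\bq(x+y)\bq(x)^{-1}\bq(y)^{-1}$. By \cite{JS}, isomorphism classes of braided tensor functors between such categories correspond bijectively to homomorphisms preserving the quadratic forms. The tensor automorphisms of the identity functor form the group $\Lambda^\vee=\Hom(\Lambda,k^\times)$.

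\subsection{Yetter-Drinfeld modules}\label{yd}

Let $\V=\V(\Lambda,\bq)$ with $\Lambda$ finite, and let $c$ be its braiding. Let $\fB=\bigoplus_{n\ge0}\fB_n$ be a finite dimensional graded Hopf algebra in $\V$ with $\fB_0=\be$. Write $\B$ for the tensor category of left $\fB$-modules in $\V$, and $\C=\YD(\V,\fB)$ for the braided category of Yetter-Drinfeld modules. There are forgetful functors $R:\C\to\B$ and $\omega:\B\to\V$. We regard objects of $\V$ as trivial modules. The following facts are standard; see \cite{Be,La,Sh}.

\begin{enumerate}
\item[(a)] For $M\in\C$ with coaction $\delta_M$ and $N\in\B$ with action $a_N$, the morphism
\[
\sigma_{M,N}=(a_N\ot\id)(\id\ot c_{M,N})(\delta_M\ot\id):M\ot N\to N\ot M
\]
is a half-braiding on $R(M)$. For $N=R(M')$ it is the braiding of $\C$. For the regular module $N$, evaluating it on the unit gives back $\delta_M$. In this way $\C$ is the full subcategory of $\Z(\B)$ on the objects whose half-braiding with trivial modules is $c$.
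\item[(b)] The functor $R$ has the exact right adjoint $I(N)=\fB\ot N$, with the cofree coaction. The counit $RI(N)\to N$ is surjective. We put $A=I(\be)$; it is an algebra in $\C$.
\item[(c)] $\C$ is the representation category of a quasi-Hopf algebra $u$ of dimension $|\Lambda|(\dim\fB)^2$. A basis of $u$ is given by the products of a weight projection, the action of a basis element of $\fB$, and a component of the coaction.
\item[(d)] $\C$ is factorizable if and only if $b$ is nondegenerate.
\end{enumerate}

For $x\in\Lambda$, every nonzero subobject of $I(x)$ contains the line of coinvariants $x$. So the socle $L_x$ of $I(x)$ is simple, and by adjunction the $L_x$ are all the simple objects of $\C$, without repetition.

A braided equivalence $f:\V\to\V'$ and a Hopf algebra isomorphism $\phi:f(\fB)\to\fB'$ give, by transport of structure, a braided equivalence
\[
S(f,\phi):\YD(\V,\fB)\to\YD(\V',\fB').
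\]
We call an equivalence \emph{standard} if it is isomorphic to one of these. Clearly $S(f,\phi)(L_x)\cong L_{f(x)}$.

Let $V=\bigoplus_iV_i\in\V$ with $V_i$ simple. The Nichols algebra $\fB(V)$ is the graded Hopf algebra which is generated by $V$ and has $V$ as its space of primitive elements. When it is finite dimensional, we abbreviate $\YD(\V,\fB(V))$ to $\YD(\V,V)$. The group of Hopf automorphisms of $\fB(V)$ is $H=\Aut_\V(V)$, a product of general linear groups. It contains the maximal torus $T=\prod_i\Aut_\V(V_i)$. We put
\[
\iota:H\to\Autbr(\YD(\V,V)),\qquad\iota(h)=S({\rm Id},h).
\]

\subsection{Quantum groups at roots of unity}

Let $G$ be semisimple, with roots $\Phi$, positive roots $\Phi^+$, Weyl group $W$, and root, character and weight lattices $Q\subset X\subset P$. Let $2\rho$ be the sum of the positive roots. Fix a homomorphism $\ee:\mathbb Q\to k^\times$ with kernel $\ZZ$.

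As in \cite{N2}, by a root of unity for $G$ we mean a bicharacter $q(\lambda,\mu)=\ee(\kappa(\lambda,\mu))$, where $\kappa$ is a $W$-invariant rational symmetric form on $P$. This amounts to a root of unity for each simple factor, together with a choice of its fractional powers. We normalize the braiding of $\Rep G_q$ to act on highest weight vectors as $q(\lambda,\mu)$ times the flip. Set
\[
\bq(\lambda)=q(\lambda,\lambda),\qquad l_\gamma={\rm ord}\,\bq(\gamma)\quad(\gamma\in\Phi).
\]
Then $b=q^2$ and
\begin{equation}\label{bform}
b(\lambda,\gamma)=\bq(\gamma)^{\langle\lambda,\gamma^\vee\rangle}.
\end{equation}
Let $Y$ be the group of periods of $\bq$ on $X$, that is,
\[
Y=\{y\in X:\ \bq(x+y)=\bq(x)\text{ for all }x\in X\}.
\]
It has finite index in $X$ and contains all $l_\gamma\gamma$. The form $\bq$ descends to $\Lambda=X/Y$.

We use the following theorem of Negron \cite{N2}, which extends \cite{AG,N1}.

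\begin{theorem}\label{negron}
Let $\check G$ be the semisimple group with character lattice $Y$ and roots $l_\gamma\gamma$, $\gamma\in\Phi$.
\begin{enumerate}
\item[(i)] The largest Tannakian subcategory of the M\"uger center of $\Rep G_q$ is equivalent to $\Rep\check G$, by a functor preserving weights.
\item[(ii)] The de-equivariantization $\C(G,q)=(\Rep G_q)_{\check G}$ is a finite braided tensor category of Frobenius-Perron dimension $|\Lambda|\prod_{\gamma\in\Phi^+}l_\gamma^2$. The group $\check G$ acts on it algebraically by braided autoequivalences.
\end{enumerate}
\end{theorem}

Write $\pi:\check G\to\Autbr(\C(G,q))$ for the resulting homomorphism, and $\check T=\Hom(Y,k^\times)$ for the maximal torus of $\check G$. The Weyl group of $\check G$ is $W$.

Recall the universal property of $\C(G,q)$. A braided tensor functor out of it is the same as a braided tensor functor out of $\Rep G_q$, together with an isomorphism between its restriction to $\Rep\check G$ and the fiber functor. The group $\check G$ acts by changing this isomorphism.

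\begin{lemma}\label{doubledual}
Let $z\in\check T$ be given by $z(y)=q(2\rho,y)$. Then $\pi(z)$ is central in $\Aut(\C(G,q))$.
\end{lemma}

\begin{proof}
For a simple root $\alpha$ we have $q(2\rho,\alpha)=b(\rho,\alpha)=\bq(\alpha)$. Hence $z$ is trivial on the roots of $\check G$, so it is central in $\check G$. Also $z^2=1$, because $2\rho\in X$.

The element $K_{2\rho}^{\pm1}$, which implements the square of the antipode, defines a pivotal structure on $\Rep G_q$. On $\Rep\check G$ this structure differs from the canonical one by a central element of $\check G$. Comparing dimensions of simple objects, we see that this element is $z$.

The canonical functor $\res:\Rep G_q\to\C(G,q)$ commutes with duals. So the pivotal structure gives a tensor isomorphism $\res\cong(\cdot)^{**}\circ\res$, which acts on $\Rep\check G$ by $z$. By the universal property, $\pi(z)$ is the double dual functor of $\C(G,q)$. This functor commutes with every tensor autoequivalence.
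\end{proof}

\subsection{The category $\C(G,q)$ and Yetter-Drinfeld modules}

Let $\Phi_q=\{\gamma\in\Phi:l_\gamma>1\}$. In each simple factor this is the set of all roots, the set of short roots, or the empty set. So it is a root system; let $\Pi=\{\alpha_i\}$ be its base contained in $\Phi^+$.

Call a simple factor \emph{exotic} if it is of type $G_2$ and $l_\gamma=2$ for its roots. For such a factor, with short simple root $\alpha$ and long simple root $\beta$, we add $2\alpha+\beta$ to $\Pi$.

Let $\bar\alpha_i$ be the image of $\alpha_i$ in $\Lambda$. It is nonzero, since $\bq(\alpha_i)\ne1$. Let $\bar\Pi$ be the multiset of the $\bar\alpha_i$. Put $\V=\V(\Lambda,\bq)$ and $V=\bigoplus_iV_i$, where $V_i$ is simple of weight $\bar\alpha_i$. An element $h\in\Hom(X,k^\times)$ defines the element $(h(\alpha_i))_i$ of $T$, also denoted by $h$.

Descriptions of the following kind appear in \cite{GLO,N1,N2}. We include a proof, since we need all orders.

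\begin{proposition}\label{model}
There is a braided equivalence $\C(G,q)\cong\YD(\V,V)$ under which $\pi(h|_Y)=\iota(h)$ for all $h\in\Hom(X,k^\times)$.
\end{proposition}

\begin{proof}
Let $\V_X$ be the category of $X$-graded vector spaces with braiding given by $q$. The positive part $U^+$ of the divided power algebra is a Hopf algebra in the ind-completion of $\V_X$. The braiding of $\Rep G_q$ is obtained from that of $\V_X$ by inserting the quasi-$R$-matrix
\[
\Theta=\sum_{\mathbf n}c_{\mathbf n}\,E^{(\mathbf n)}\ot F^{(\mathbf n)},\qquad\mathbf n\in\ZZ_{\ge0}^{\Phi^+}.
\]
Here $E^{(\mathbf n)},F^{(\mathbf n)}$ are the PBW bases of divided powers, and $c_{\mathbf n}$ is a nonzero multiple of $\prod_\gamma\prod_{j=1}^{n_\gamma}(1-\bq(\gamma)^j)$; see \cite{Lu}. Thus $c_{\mathbf n}\ne0$ exactly when $n_\gamma<l_\gamma$ for all $\gamma$. Call such $\mathbf n$ restricted.

The formulas for the coproduct of $\Theta$ \cite[Chapter 4]{Lu} say that $\Theta$ defines a Hopf algebra map from the graded dual of $U^-$ to $U^+$. Hence the restricted $E^{(\mathbf n)}$ span a Hopf subalgebra $\fB\subset U^+$, of dimension $\prod_{\gamma\in\Phi^+}l_\gamma$. These formulas and the intertwining property of $\Theta$ also say that the coaction defined by $\Theta$ makes every $G_q$-module a Yetter-Drinfeld module over $\fB$, and that the two braidings agree.

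The algebra $\fB$ is generated by the root vectors $E_\gamma$, $\gamma\in\Phi_q\cap\Phi^+$, so it is the positive part of the Frobenius-Lusztig kernel. By a theorem of Lentner \cite[Section 5]{Le}, it is the Nichols algebra on primitive generators of weights $\alpha_i$, $\alpha_i\in\Pi$. This includes the exotic case, where it has type $A_3$.

Applying the braided functor $\V_X\to\V$ that lifts $X\to\Lambda$, we obtain a braided tensor functor $\res:\Rep G_q\to\YD(\V,V)$. It sends objects of $\Rep\check G$ to objects of weight $0$. These are multiples of $\be$, since all $\bar\alpha_i\ne0$. So $\res$ induces a braided tensor functor $\C(G,q)\to\YD(\V,V)$.

For each $\lambda\in X$, the elements $F^{(\mathbf m)}E^{(\mathbf n)}1_\lambda$ act linearly independently on finite dimensional $G_q$-modules \cite[Chapters 23, 25]{Lu}. Up to nonzero scalars, those with $\mathbf m,\mathbf n$ restricted give the action of the basis in \ref{yd}(c). Hence no nonzero element of $u$ kills all the objects $\res(M)$, and our functor is surjective. The Frobenius-Perron dimensions agree by Theorem \ref{negron}, so it is an equivalence \cite[Section 6.3]{EGNO}.

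Finally, multiplication by $h(\lambda)$ on the weight $\lambda$ is a tensor isomorphism $\iota(h)\circ\res\to\res$. On $\Rep\check G$ it is the action of $h|_Y$. The universal property gives $\iota(h)=\pi(h|_Y)$.
\end{proof}

\begin{remark}\label{exotic}
An exotic factor contributes to $(\Lambda,\bq,\bar\Pi)$ an orthogonal summand $(\ZZ/2)^2$, with $\bq=-1$ on the nonzero elements and with multiset $\{x,x,y\}$, where $x\ne y$. A factor $PGL_4$ with $l_\gamma=2$ contributes the same summand. So replacing the former by the latter does not change $\C(G,q)$. \emph{From now on we make this replacement.} Then $\Pi$ is linearly independent, and the character lattice of $T$ is $\ZZ\Pi$.
\end{remark}

\section{Equivalences of categories of Yetter-Drinfeld modules}\label{graded}

In this section $(\V,\fB)$ and $(\V',\fB')$ are two pairs as in Subsection \ref{yd}. Primes refer to the second pair.

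\subsection{Graded equivalences}

Let $\V^\gr,\B^\gr,\C^\gr$ be the categories of $\ZZ$-graded objects, with structure maps and morphisms of degree $0$. The grading does not affect the braiding. Let $\be\langle1\rangle$ be the unit object placed in degree $1$. Call a tensor equivalence between such categories \emph{graded} if it sends $\be\langle1\rangle$ to $\be\langle1\rangle$. We give $A=\fB$ its natural grading.

\begin{lemma}\label{degrees}
A graded equivalence $F:\C^\gr\to\C'^{\,\gr}$ or $F:\B^\gr\to\B'^{\,\gr}$ preserves the lowest and the highest degree of every nonzero object. In the first case $F(A)\cong A'$ as algebras.
\end{lemma}

\begin{proof}
Let $m(M)$ be the lowest degree of $M$. It is the minimum of $m$ over the composition factors of $M$. There are finitely many simple objects up to shift, and $F$ commutes with shifts. Hence $|m(F(M))-m(M)|$ is bounded independently of $M$. Since $m(M^{\ot n})=n\,m(M)$, the difference is zero. The same argument applies to the highest degree.

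In the first case, it follows that $F$ identifies the subcategories of objects lying in degrees $\ge0$. For $M$ in this subcategory,
\begin{equation}\label{homA}
\Hom_{\C^\gr}(M,A)=\Hom_{\B^\gr}(R(M),\be)=\Hom_\V(M_0,\be).
\end{equation}
So $A$ is injective in this subcategory, contains $\be$, and has only scalar endomorphisms. That is, $A$ is the injective hull of $\be$ there. Hence $F(A)\cong A'$, compatibly with the units. By \eqref{homA}, a morphism $A\ot A\to A$ is determined by its restriction to $\be\ot\be$. So this isomorphism is multiplicative.
\end{proof}

\begin{proposition}\label{key}
Every graded braided equivalence $F:\C^\gr\to\C'^{\,\gr}$ is isomorphic, as a tensor functor, to $S(f,\phi)$ for some $f$ and some graded isomorphism $\phi$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to $\fB$-modules.} The tensor functor $R$ is dominant and has an exact right adjoint. By \cite[Proposition 6.1]{BrN}, $\B^\gr$ is tensor equivalent to the category of $A$-modules in $\C^\gr$, and $R$ becomes the free module functor. The tensor product of $A$-modules uses the unique half-braiding on $A$ that is compatible with the counit $R(A)\to\be$. Since $\sigma_{M,-}$ is natural with respect to this counit, that half-braiding is the inverse of the braiding $M\ot A\to A\ot M$ of $\C^\gr$.

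As $F$ is braided and $F(A)\cong A'$, we obtain a graded equivalence $\bar F:\B^\gr\to\B'^{\,\gr}$ and a tensor isomorphism $\bar FR\cong R'F$. Under these identifications,
\begin{equation}\label{halfbr}
\bar F(\sigma_{M,N})=\sigma'_{F(M),\bar F(N)}.
\end{equation}
Indeed, this holds for $N=R(M')$ because $F$ is braided, and every $N$ is a quotient of such an object.

\emph{Step 2: passing to $\V$.} The semisimple objects of $\B^\gr$ are the trivial modules. So $\bar F$ restricts to a tensor equivalence $f:\V^\gr\to\V'^{\,\gr}$.

For $N\in\B^\gr$, the part $N_{\ge n}$ is the largest subobject lying in degrees $\ge n$. By Lemma \ref{degrees}, $\bar F$ preserves this filtration. The associated graded functor, with its natural tensor structure, is $\omega$. We therefore get a tensor isomorphism $\omega'\bar F\cong f\omega$.

Taking $N$ trivial in \eqref{halfbr}, we see that $f$ preserves $c_{\omega R(M),N}$. Every object of $\V^\gr$ is a summand of some $\omega R(M)$, so $f$ is braided. It preserves degrees and fixes $\be\langle1\rangle$, so it comes from a braided equivalence $\V\to\V'$. Composing $F$ with a standard equivalence, we may assume that $\V'=\V$, $f={\rm Id}$, and $\omega'\bar F=\omega$ as tensor functors.

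\emph{Step 3: reconstruction.} Now $\bar F$ equips each $N\in\B^\gr$ with an action $a'_N$ of $\fB'$. This action is natural in $N$, compatible with tensor products, and trivial on trivial modules. Let $\psi:\fB'\to\fB$ be obtained by applying $a'_\fB$ to the unit of the regular module.

The map $a_N:\fB\ot\omega(N)\to N$ is a morphism in $\B^\gr$, so naturality gives $a'_N=a_N(\psi\ot\id)$. Taking $N=\fB$ and $N=\fB\ot\fB$, we find that $\psi$ is a morphism of graded Hopf algebras. It is invertible, by the same argument for $\bar F^{-1}$. Finally, \eqref{halfbr} for the regular module gives $(\psi\ot\id)\delta'_{F(M)}=\delta_M$. Thus $F\cong S({\rm Id},\psi^{-1})$.
\end{proof}

\subsection{Equivalences that intertwine one-parameter subgroups}

The grading of $\fB$ defines an action $t\mapsto\lambda(t)$ of $k^\times$ on $\C$, whose equivariantization is $\C^\gr$. Say that a tensor equivalence $F:\C\to\C'$ \emph{intertwines} $\lambda$ and $\lambda'$ if $F\lambda(t)\cong\lambda'(t)F$ as tensor functors for each $t$. No compatibility between these isomorphisms is required.

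\begin{lemma}\label{lift}
Suppose that $F$ intertwines $\lambda$ and $\lambda'$. Then, after both gradings are multiplied by a suitable positive integer, $F$ is $k^\times$-equivariant. In particular, it lifts to a graded equivalence $\C^\gr\to\C'^{\,\gr}$.
\end{lemma}

\begin{proof}
Let $E$ be the group of pairs $(t,\eta)$, where $\eta:F\lambda(t)\to\lambda'(t)F$ is a tensor isomorphism. Write $F$ as a twisted isomorphism of quasi-Hopf algebras. Then $\eta$ is an invertible element of $u$ subject to polynomial equations, so $E$ is an affine algebraic group.

The projection $E\to k^\times$ is surjective. Its kernel consists of grouplike elements, which are linearly independent, so it is finite. Hence $E^\circ\cong k^\times$, and the projection becomes $s\mapsto s^n$ for some $n>0$. The elements $\eta$ attached to the points of $E^\circ$ form the required equivariant structure.
\end{proof}

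\begin{corollary}\label{standard}
A braided equivalence $F:\C\to\C'$ that intertwines $\lambda$ and $\lambda'$ is standard.
\end{corollary}

\begin{proof}
By Lemma \ref{lift} and Proposition \ref{key}, there is a tensor isomorphism $\xi$ between the graded lifts of $F$ and of a standard equivalence $S$. Multiplication by $t^n$ in degree $n$ is a tensor isomorphism between the graded lifts of $\lambda'(t)S$ and $S$. So, changing $S$, we may assume that $\xi$ is the identity on $\be\langle1\rangle$.

Then $\xi_M$ is unchanged when the grading of $M$ is shifted. Hence $\xi$ is natural for homogeneous morphisms of every degree, and so for all morphisms in $\C$ between graded objects. The projective generator $u$ is graded. Therefore $\xi$ extends uniquely to an isomorphism of exact functors $F\cong S$, and this extension is a tensor isomorphism.
\end{proof}

\subsection{Standard autoequivalences}

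Now let $\fB=\fB(V)$. Let $\bS\subset\Autbr(\C)$ be the group of standard autoequivalences. Let $\Omega$ be the group of automorphisms of $(\Lambda,\bq)$ that preserve the multiset of weights of $V$.

\begin{proposition}\label{S}
There is an exact sequence
\[
\Lambda^\vee\to H\xrightarrow{\ \iota\ }\bS\to\Omega\to1,
\]
where the first map is $\chi\mapsto\chi|_V$ and the last is the action on simple objects.
\end{proposition}

\begin{proof}
Exactness at $\Omega$ and at $\bS$ follows from the description of braided autoequivalences of $\V$. A character $\chi$ gives a tensor isomorphism $\iota(\chi|_V)\cong{\rm Id}$.

Conversely, let $\eta:\iota(h)\to{\rm Id}$ be a tensor isomorphism. Then $\eta$ is a tensor automorphism of $\omega R$. These automorphisms form a finite group, so the connected group $k^\times$ fixes $\eta$. Hence $\eta_M$ preserves degrees for every graded $M$.

Let $N$ be the lowest component of $M$. The projection $R(M)\to N$ gives a morphism $M\to I(N)$ which is the identity on $N$. By naturality, $\eta_M|_N=\eta_{I(N)}|_N$ depends only on $N$. Lowest components are compatible with tensor products, so these restrictions form a tensor automorphism $\chi$ of ${\rm Id}_\V$.

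Taking $M=A/\be$, we get $\eta_A|_V=\chi|_V$. On the other hand, by \eqref{homA} there is only one graded morphism $\iota(h)(A)\to A$ that is the identity on $\be$, namely $h^{-1}$. So $h=\chi^{-1}|_V$.
\end{proof}

\section{Braided autoequivalences of $\C(G,q)$}\label{mainsec}

We identify $\C=\C(G,q)$ with $\YD(\V,V)$ and put $\bP=\Autbr(\C)$. Thus $\Omega=\Aut(\Lambda,\bq,\bar\Pi)$. By Propositions \ref{model} and \ref{S}, the subgroup
\[
\bar T=\iota(T)=\pi(\check T)\subset\bP
\]
is a torus with character lattice $Y\cap\ZZ\Pi$. Define
\begin{equation}\label{psi}
\Psi=\{l_\gamma\gamma:\ \gamma\in\Phi_q\}\ \cup\ \{w(\alpha_i-\alpha_j):\ w\in W,\ i\ne j,\ \bar\alpha_i=\bar\alpha_j\}.
\end{equation}

Call a cocharacter of $T$ \emph{positive} if it is positive on $\Pi$, and \emph{regular} if it vanishes on no element of $\Phi_q$. A positive cocharacter defines a grading of $\fB(V)$ to which Section \ref{graded} applies. Every regular cocharacter is $W$-conjugate to a positive one.

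\subsection{The identity component}

\begin{proposition}\label{connected}
The group $\bP^\circ$ is semisimple, with maximal torus $\bar T$ and root system $\Psi$.
\end{proposition}

\begin{proof}
By Corollary \ref{standard}, the centralizer in $\bP$ of a positive cocharacter lies in $\bS$. We have $\bS^\circ=\iota(H)$, and $\iota$ has finite kernel. Hence $\bar T$ is a maximal torus of $\bP$, and in the weight decomposition $\Lie\bP=\bigoplus_\mu\p_\mu$ we have $\p_0=\Lie\bar T$. The normalizer of $\check T$ in $\check G$ permutes the spaces $\p_\mu$ according to the action of $W$. Let $\mu\ne0$ be such that $\p_\mu\ne0$.

Suppose first that $\mu$ is not proportional to an element of $\Phi_q$. Then some regular cocharacter vanishes on $\mu$. Conjugating by $W$, we may assume that this cocharacter is positive. The space $\p_\mu$ lies in the Lie algebra of its centralizer, hence in $\Lie H$. So $\mu=\alpha_i-\alpha_j$ with $\bar\alpha_i=\bar\alpha_j$, and $\p_\mu$ is a root line of $\Lie H$.

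Suppose next that $\mu$ is proportional to an element of $\Phi_q$. Conjugating by $W$, we may assume that $\mu=m\alpha$, where $m\in\ZZ$ and $\alpha$ is a simple root of $\Phi$ with $l_\alpha>1$. By Lemma \ref{doubledual},
\[
1=z(\mu)=\bq(\alpha)^m,
\]
so $l_\alpha$ divides $m$. Let $\mathfrak s\subset\Lie\bP$ be the image of the $\mathfrak{sl}_2$-subalgebra of $\Lie\check G$ attached to the root $l_\alpha\alpha$. It is nonzero, because $l_\alpha\alpha$ is a nontrivial character of $\bar T$. The quotient
\[
\Big(\bigoplus_{n\in\ZZ}\p_{n\alpha}\Big)\Big/(\p_0+\mathfrak s)
\]
is a finite dimensional $\mathfrak s$-module whose weights are even and nonzero. So it vanishes. Thus $\mu=\pm l_\alpha\alpha$, and $\p_\mu$ is a root line of $\mathfrak s$.

Conversely, every element of $\Psi$ occurs in one of these two ways. We have shown that the nonzero weights of $\Lie\bP$ form the set $\Psi$, and that each corresponding weight space is a line contained in a subalgebra isomorphic to $\mathfrak{sl}_2$. Hence the radical of $\Lie\bP$, being a $\bar T$-stable solvable ideal, lies in $\p_0$. It is then annihilated by $\Psi$, which spans the dual of $\p_0$. So the radical is zero.
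\end{proof}

\subsection{Classification of braided equivalences}

Let $\C'=\C(G',q')$ be a second category of the same kind.

\begin{lemma}\label{normalize}
Let $F:\C\to\C'$ be a tensor equivalence which conjugates $\bP^\circ$ onto $\bP'^{\,\circ}$. After being composed with elements of $\bP^\circ$ and $\bP'^{\,\circ}$, the functor $F$ intertwines a positive cocharacter of $T$ and a positive cocharacter of $T'$.
\end{lemma}

\begin{proof}
Maximal tori are conjugate, so we may assume that $F$ carries $\bar T$ to $\bar T'$. This identifies the spaces of rational cocharacters of $T$ and $T'$. Choose an element which is integral and regular on both sides. Then make it positive on both sides by composing $F$ with representatives of elements of $W$ and $W'$, which lie in $\pi(\check G)$ and $\pi'(\check G')$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be any semisimple group and $q$ any root of unity, with the convention of Remark \ref{exotic}.
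\begin{enumerate}
\item[(i)] The action on simple objects gives an exact sequence
\[
1\to\bP^\circ\to\Autbr(\C(G,q))\to\Omega\to1,\qquad\Omega=\Aut(\Lambda,\bq,\bar\Pi).
\]
The group $\bP^\circ$ is semisimple, with character lattice $Y\cap\ZZ\Pi$ and root system \eqref{psi}. The sequence splits if $\bP^\circ$ is adjoint.
\item[(ii)] The categories $\C(G,q)$ and $\C(G',q')$ are braided equivalent if and only if the triples $(\Lambda,\bq,\bar\Pi)$ and $(\Lambda',\bq',\bar\Pi')$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{normalize} and Corollary \ref{standard}, every braided equivalence $\C\to\C'$ is standard up to elements of $\bP^\circ$ and $\bP'^{\,\circ}$. A standard equivalence gives an isomorphism of triples. The converse follows from Proposition \ref{model}. This proves (ii), and also shows that $\bP=\bP^\circ\bS$.

The group $\bS$ centralizes the cocharacter $\lambda_0$ that acts on $V$ by scalars. The centralizer of $\lambda_0$ in $\bP^\circ$ is connected, being the centralizer of a torus in a connected group. By Corollary \ref{standard} it lies in $\bS$. Hence $\bS\cap\bP^\circ=\bS^\circ$, and
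\[
\bP/\bP^\circ=\bS/\bS^\circ=\Omega
\]
by Proposition \ref{S}. The connected group $\bP^\circ$ fixes every simple object, so the map $\bP\to\Omega$ is the action on simple objects. The root datum was found in Proposition \ref{connected}. If $\bP^\circ$ is adjoint, the stabilizer of a pinning is a complement to it.
\end{proof}

\section{Explicit results for simple groups}\label{simple}

In this section the root system $\Phi$ is irreducible. Let $l$ be the order of $\bq$ on the short roots. If $l=1$, then $\C(G,q)=\V$ and $\bP=\Aut(\Lambda,\bq)$. So we assume that $l>1$; then $\pi$ has finite kernel.

\subsection{Additional continuous symmetries}

\begin{proposition}\label{exceptions}
One has $\bP^\circ=\pi(\check G)$, except in the following cases.
\[
\begin{array}{l|c|c|c}
G&l&\text{type of }\check G&\text{type of }\bP^\circ\\ \hline
PGL_3&3&A_2&G_2\\
SO_{2n}\ (n\ge3),\ PSO_{2n}\ (n\ge3,\ n\ne4)&2&D_n&B_n\\
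PSO_8&2&D_4&F_4\\
PSp_8&2&B_4&F_4\\
G_2&2&G_2&B_3
\end{array}
\]
\end{proposition}

\begin{proof}
The last line follows from the second by Remark \ref{exotic}, since $PGL_4=PSO_6$. In the other cases we must find the coincidences $\bar\alpha_i=\bar\alpha_j$, $i\ne j$. By \eqref{bform}, such a coincidence occurs exactly when
\begin{equation}\label{coincide}
\bq(\alpha_i)=\bq(\alpha_j)\quad\text{and}\quad\langle\lambda,\alpha_i^\vee-\alpha_j^\vee\rangle\equiv0\pmod{l_{\alpha_i}}\quad\text{for all }\lambda\in X.
\end{equation}
Taking $\lambda=\alpha_i$ and $\lambda=\alpha_j$, we see that either $l_{\alpha_i}=3$ and the two nodes of the diagram of $\Phi_q$ are joined by a simple edge, or $l_{\alpha_i}=2$ and they are not joined. Two distinct nodes are joined exactly when $b$ is nontrivial on them. So the two nodes have the same neighbors among the remaining nodes.

Let $\Phi_q=\Phi$. Then either $\Phi=A_2$ and $l=3$, or $\Phi=D_n$ with $n\ge3$ and $l=2$, the two nodes being leaves attached to the same node. (Types $B_3$ and $C_3$ do not occur, because there $\bq$ cannot equal $-1$ on both root lengths.)

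For $A_2$, condition \eqref{coincide} means $X=Q$, and then $\Psi$ is of type $G_2$. For $D_n$ we have $\alpha_n-\alpha_{n-1}=2e_n$ in the usual coordinates, and \eqref{coincide} means $X\subset\ZZ^n$. This adds the roots $\pm2e_i$ to $2\Phi$ and gives $B_n$. If $n=4$ and $X=Q$, all three leaves coincide, and we get $F_4$. The other intermediate lattices in type $D_4$ give groups isomorphic to $SO_8$.

Let $\Phi_q$ consist of the short roots. It has type $A_1^n,D_n,D_4,A_2$ for $\Phi=B_n,C_n,F_4,G_2$ respectively. For the pairs of nodes allowed above, $\alpha_i-\alpha_j$ is a long root of $\Phi$, hence already a root of $\check G$. The only exception is the third leaf in type $C_4$. By \eqref{coincide}, it coincides with the other two exactly when $X=Q$, and then we get $F_4$.
\end{proof}

\begin{remark}
All the pairs in this table occur in the Brylinski-Kostant list of pairs of simple Lie algebras with a shared nilpotent orbit \cite{BK}.
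\end{remark}

\subsection{Roots of unity of even order}

Let $G$ be simply connected, with lacing number $d$. Normalize the form $(\,,)$ so that short roots have squared length $2$. Let $\ell=2dr>2$ and
\[
q(\lambda,\mu)=\ee\big((\lambda,\mu)/\ell\big).
\]
Since $\ee$ was arbitrary, $\ee(1/\ell)$ is an arbitrary primitive $\ell$-th root of unity. Put $p=dr$, and use $(\,,)$ to embed the coroot and coweight lattices $Q^\vee\subset P^\vee$ in $P\ot\mathbb Q$.

Then $l_\gamma\gamma=p\gamma^\vee$, and the radical of $b$ on $P$ is $pQ^\vee$. Hence $Y=pQ^\vee$, the group $\check G$ is the adjoint group $G^L$, and $\C(G,q)$ is factorizable. Let $\Sigma$ be the group of automorphisms of $(P/pQ^\vee,\bq)$ that fix the image of $Q$ pointwise.

\begin{theorem}\label{even}
One has
\[
\Autbr(\C(G,q))\cong\Gamma\ltimes(\Sigma\times G^L).
\]
The group $\Sigma$ is given by the following table, and is trivial in all cases not listed.
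\[
\begin{array}{l|l|l}
\text{type}&\Sigma&\text{condition}\\ \hline
A_{n-1}&(\ZZ/2)^{a+\epsilon}&\\
B_n&\ZZ/2&r\text{ odd}\\
C_n&\ZZ/2&rn\equiv2\pmod4\\
D_n,\ n\text{ odd}&\ZZ/2&4\nmid r\\
D_n,\ n\text{ even}&S_3&n\equiv4\pmod8\text{ and }r\text{ odd}\\
&(\ZZ/2)^2&n\equiv r\equiv2\pmod4\\
&\ZZ/2&\text{all other }n,r\\
E_6&\ZZ/2&3\nmid r\\
E_7&\ZZ/2&r\equiv2\pmod4
\end{array}
\]
Here $a$ is the number of odd primes that divide $n$ but not $r$. We put $\epsilon=1$ if $n$ is even and $r\equiv2\pmod4$, or if $4\mid n$ and $r$ is odd, and $\epsilon=0$ otherwise. Formula \eqref{expected} holds if and only if $\Sigma$ is trivial.
\end{theorem}

\begin{proof}
We have $l=p$, so none of the cases in Proposition \ref{exceptions} occurs. As $G^L$ has trivial center, $\bP^\circ=G^L$, and the sequence in Theorem \ref{main} splits.

\emph{The group $\Omega$.} The elements of $\bar\Pi$ generate the image of $Q$, so $\Sigma$ is the subgroup of $\Omega$ that fixes each of them. Pairing with fundamental weights shows that distinct simple roots $\alpha$ with $l_\alpha>1$ have distinct images in $\Lambda$.

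If $r>1$, then $\Pi$ is the set of simple roots. An element of $\Omega$ permutes it. The permutation preserves the edges of the diagram, which are detected by $b$, and the root lengths, which are detected by the order of $\bq$. Hence $\Omega=\Gamma\ltimes\Sigma$.

If $r=1$, then $d>1$, $\Gamma=1$, and the long roots lie in $Y$. The set underlying $\bar\Pi$ is the image of the short simple roots of $\Phi$. These form a path, and only one of them, an end of the path, has multiplicity greater than $1$. So $\Omega=\Sigma$.

An element of $\Omega$ has a standard lift that normalizes $\bar T$ and acts on its characters by the corresponding permutation of $\Pi$. For elements of $\Sigma$ we can take this permutation to be the identity. So in the splitting given by a pinning, $\Sigma$ centralizes $G^L$, and $\Gamma$ acts by diagram automorphisms. This proves the formula. The last assertion follows by comparing the numbers of connected components.

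\emph{The group $\Sigma$.} The orthogonal complement of the image of $Q$ in $\Lambda$ is $pP^\vee/pQ^\vee$. So the elements of $\Sigma$ are the maps $\lambda\mapsto\lambda+p\,s(\lambda)$, where $s:P/Q\to P^\vee/Q^\vee$ is a homomorphism satisfying
\begin{equation}\label{scond}
(\lambda,s(\lambda))+\frac p2\,(s(\lambda),s(\lambda))\in\ZZ\qquad\text{for all }\lambda\in P.
\end{equation}
Such a map is automatically invertible, since $b$ is nondegenerate. In types $E_8,F_4,G_2$ we have $P=Q$, so $\Sigma=1$.

In types $B_n$ and $C_n$ there is one nonzero $s$. The minuscule coweight has squared length $1/2$ and $n/4$ respectively. So \eqref{scond} reads $\frac12+\frac r2\in\ZZ$ and $\frac12+\frac{rn}4\in\ZZ$.

In type $A_{n-1}$ we have $p=r$, and $s$ is multiplication by some $m\in\ZZ/n$. Since $(\omega_1,\omega_1)=(n-1)/n$, condition \eqref{scond} becomes
\[
(n-1)\,m\,(2+rm)\equiv0\pmod{2n}.
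\]
We solve this one prime at a time. Let $t^e$ be the exact power of a prime $t$ dividing $n$, with $e\ge1$.
\begin{itemize}
\item If $t$ is odd, we need $t^e\mid m(2+rm)$. The two factors are not both divisible by $t$. So there are two solutions modulo $t^e$ if $t\nmid r$, and one otherwise.
\item If $t=2$ and $r=2r'$, we need $2^e\mid m(1+r'm)$. There are two solutions if $r'$ is odd, and one otherwise.
\item If $t=2$ and $r$ is odd, we need $m=2m'$ with $2^{e-1}\mid m'(1+rm')$. There are two solutions if $e\ge2$, and one otherwise.
\end{itemize}
The group $\Sigma$ is the product of the corresponding groups for the primary components of $\Lambda$. So $\Sigma\cong(\ZZ/2)^{a+\epsilon}$.

In types $E_6$, $E_7$, and $D_n$ with $n$ odd, a generator of $P/Q$ has squared length $4/3$, $3/2$, and $n/4$ respectively. This gives the same congruences as in types $A_2$, $A_1$, and $A_3$.

Finally, consider $D_n$ with $n$ even, where $P/Q=(\ZZ/2)^2$. The function $h(x)=\frac r2(x,x)\in\mathbb Q/\ZZ$ takes the values $r/2,\ rn/8,\ rn/8$ on the three nonzero elements. A solution $s$ with image $\{0,x\}$ must have kernel $x^\perp$. It exists exactly when $h(x)=1/2$, and it gives an involution.

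Invertible solutions correspond, by $\Xi(x,y)=(s^{-1}(x),y)$, to nondegenerate bilinear forms $\Xi$ with $\Xi(x,x)=-h(x)$. There are six nondegenerate bilinear forms on $(\ZZ/2)^2$. Their diagonal values on the nonzero elements are $(0,0,0)$ once, each ordering of $(0,\frac12,\frac12)$ once, and $(\frac12,\frac12,\frac12)$ twice. Counting solutions of rank $0$, $1$ and $2$, we find:
\begin{itemize}
\item $|\Sigma|=1+3+2$ if $r$ is odd and $n\equiv4\pmod8$;
\item $|\Sigma|=1+1+0$ in the other cases with $r$ odd;
\item $|\Sigma|=1+2+1$ if $r\equiv n\equiv2\pmod4$;
\item $|\Sigma|=1+0+1$ in the other cases with $r$ even.
\end{itemize}
The group of order $6$ has three involutions and the group of order $4$ has at least two. This identifies them.
\end{proof}

\begin{example}
The failure of \eqref{expected} is easy to see for $G=SL_3$ and $3\nmid r$. Then $\Lambda$ is the orthogonal sum of $Q/rQ$ and $\ZZ/3$, and $\bar\Pi$ lies in the first summand. So $\C(G,q)$ has a pointed Deligne factor with three simple objects. Inversion on this factor alone is the nontrivial element of $\Sigma$.
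\end{example}

\begin{remark}
For $G=SL_2$ and odd $r$, the invertible object $L_{r\omega_1}$ has order $2$, and its self-braiding is a primitive fourth root of unity. It spans a subcategory with nontrivial associator. So $\C(G,q)$ has no fiber functor, and its autoequivalences are not described by the bi-Galois objects of a Hopf algebra.
\end{remark}

\begin{remark}
Let $G$ be adjoint, and let $\ell>1$ be odd and satisfy the coprimeness conditions of \cite{DEN}. Then $Y=\ell Q$ and $\check G=G$. The $\bar\alpha_i$ are distinct and generate $\Lambda$, and the values of $\bq$ distinguish the two root lengths. Hence $\Omega=\Gamma$, and Theorem \ref{main} gives $\Autbr(\Rep\mathfrak u_q(\g))\cong\Gamma\ltimes G$ for every such $\ell$.
\end{remark}

\section{Brauer-Picard groups and tensor autoequivalences}\label{bp}

We return to arbitrary semisimple $G$ and put $\C=\C(G,q)$. We use two isomorphisms of Davydov and Nikshych \cite{DN}, for which a complete proof was recently given by Shimizu and Yadav \cite{SY}. For a finite tensor category, $\BrPic(\C)\cong\Autbr(\Z(\C))$. For a factorizable one, $\Pic(\C)\cong\Autbr(\C)$.

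\subsection{The Drinfeld center}

For $M\in\YD(\V,V)$, let $a_i$ be the action of $V_i$ on $M$, and let $\delta_i$ be the $V_i$-component of the coaction. These operators have weights $\bar\alpha_i$ and $-\bar\alpha_i$. The Nichols algebra and its dual are generated in degree one. So the subobjects of $M$ are the $\Lambda$-graded subspaces stable under all $a_i$ and $\delta_i$.

\begin{lemma}\label{reverse}
There is a braided equivalence $\YD(\V,V)^\rev\cong\YD(\V^\rev,V)$. It keeps the underlying graded spaces, and changes $a_i,\delta_i$ only by nonzero scalars on the weight spaces.
\end{lemma}

\begin{proof}
With the coproduct $c^{-1}\Delta$, the algebra $\fB(V)$ is the Nichols algebra of $V$ in $\V^\rev$. The braiding $c$ identifies its module category with $\B$, taken with the opposite tensor product. By \ref{yd}(a), inverting half-braidings gives the required equivalence. It does not change the action. The part of $\sigma^{-1}$ of degree one in $\fB(V)$ agrees with that of $\sigma$ up to nonzero scalars on the weight spaces, so the $\delta_i$ are only rescaled.
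\end{proof}

Let $\widehat\Lambda=\Lambda\times\Lambda^\vee$, with the nondegenerate form $\widehat\bq(x,\chi)=\bq(x)\chi(x)$. For $x\in\Lambda$ put
\[
x^+=(x,1),\qquad x^-=(x,b(x,-)^{-1}).
\]
Let $\widehat\Pi$ be the multiset of all $\bar\alpha_i^+$ and $\bar\alpha_i^-$, and let $\widehat V\in\widehat\V=\V(\widehat\Lambda,\widehat\bq)$ have these weights.

\begin{proposition}\label{center}
There is a braided equivalence $\Z(\C)\cong\YD(\widehat\V,\widehat V)$.
\end{proposition}

\begin{proof}
If $b$ is nondegenerate, then $\widehat\Lambda=\Lambda^+\oplus\Lambda^-$ and $\Z(\C)=\C\bt\C^\rev$. So the claim follows from Lemma \ref{reverse}.

In general, embed $(\Lambda,\bq)$ in a finite group $(\Lambda_1,\bq_1)$ with nondegenerate form $b_1$, and let $\C_1=\YD(\V(\Lambda_1,\bq_1),V)\supset\C$. Let $\D\subset\Z(\C_1)=\C_1\bt\C_1^\rev$ consist of the objects with weights in
\[
\Lambda_2=\{(x,y)\in\Lambda_1\oplus\Lambda_1:\ x+y\in\Lambda\}.
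\]
Restricting half-braidings gives a braided tensor functor $\D\to\Z(\C)$.

The map $(x,y)\mapsto(x+y,\,b_1(y,-)^{-1}|_\Lambda)$ is a surjection $\Lambda_2\to\widehat\Lambda$ that preserves the quadratic forms. It sends $(\bar\alpha_i,0)$ and $(0,\bar\alpha_i)$ to $\bar\alpha_i^+$ and $\bar\alpha_i^-$. Its kernel consists of the pairs $(x,-x)$ with $x\in\Lambda^\perp$. The corresponding invertible objects span a Tannakian subcategory of the M\"uger center of $\D$, and they map to the unit object of $\Z(\C)$. De-equivariantizing, we get a braided tensor functor $J:\YD(\widehat\V,\widehat V)\to\Z(\C)$.

Let $B$ be the value at $\be$ of the right adjoint of $J$. For any object $M$, the braiding and the reverse braiding $M\ot B\to B\ot M$ have the same adjoint, so they are equal. The source of $J$ is factorizable, so $B$ is a multiple of $\be$. Since $\Hom(\be,B)=k$, we get $B=\be$, and $J$ is fully faithful. Both categories have Frobenius-Perron dimension $|\Lambda|^2(\dim\fB(V))^4$, so $J$ is an equivalence.
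\end{proof}

The next lemma allows us to apply Theorem \ref{main} to $\Z(\C)$.

\begin{lemma}\label{realize}
Let $(\Lambda',\bq')$ be a finite abelian group with a nondegenerate quadratic form. Let $j:Q\to\Lambda'$ be a homomorphism that preserves the quadratic forms and kills all $l_\gamma\gamma$. Then $(\Lambda',\bq',j(\Pi))$ is the triple attached to some pair $(G',q')$, where $G'$ is isogenous to the product of $G$ and some simple factors on which all $l_\gamma=1$.
\end{lemma}

\begin{proof}
Choose generators $x_1,\dots,x_m$ of $\Lambda'$. For a simple root $\alpha$, the number $b'(x_s,j(\alpha))$ is an $l_\alpha$-th root of unity. By \eqref{bform}, there are $\lambda_s\in P$ such that $b(\lambda_s,\beta)=b'(x_s,j(\beta))$ for all $\beta\in Q$. Then the ratio
\[
\bq'\Big(j(\beta)+\sum_sn_sx_s\Big)\,\bq\Big(\beta+\sum_sn_s\lambda_s\Big)^{-1}
\]
does not depend on $\beta\in Q$. It is a quadratic form in $n\in\ZZ^m$ whose values are roots of unity. So it can be written as $\prod_t\ee(c_t\,\xi_t(n)^2/N)$, with integers $c_t$, integral linear forms $\xi_t$, and $N\ge2$.

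For each $t$ take a factor $SL_N$ with $\kappa=-c_t(\,,)$. On it all $l_\gamma=1$, and $\bq(n\omega_1+\beta)=\ee(c_tn^2/N)$ for $\beta$ in the root lattice. Let $Q'$ be the root lattice of the product of $G$ with these factors. Let $G'$ have the character lattice $X'$ generated by $Q'$ and the weights $(\lambda_s,(\xi_t(e_s)\,\omega_1)_t)$, where the $e_s$ form the standard basis of $\ZZ^m$.

The lattice $Q'\oplus\ZZ^m$ maps onto both $X'$ and $\Lambda'$, and the two pulled back quadratic forms agree. So $X'/Y'$ and $\Lambda'$ are both the quotient of this lattice by the group of periods of that form.
\end{proof}

\subsection{Brauer-Picard groups}

Put $\widehat\Omega=\Aut(\widehat\Lambda,\widehat\bq,\widehat\Pi)$.

\begin{theorem}\label{brpic}
For all $G$ and $q$ there is an exact sequence
\[
1\to\widehat\bP^\circ\to\BrPic(\C(G,q))\to\widehat\Omega\to1.
\]
The group $\widehat\bP^\circ$ is semisimple. Its character lattice is the kernel of the map
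\[
\ZZ\Pi\oplus\ZZ\Pi\to\widehat\Lambda,\qquad(\mu,\nu)\mapsto\bar\mu^++\bar\nu^-.
\]
Its roots are $(\Psi,0)$, $(0,\Psi)$, and the $W\times W$-conjugates of $\pm(\alpha_i,-\alpha_j)$ for those $i,j$ for which $\bar\alpha_i=\bar\alpha_j$ lies in the radical of $b$. If $\C(G,q)$ is factorizable, then $\widehat\bP^\circ=\bP^\circ\times\bP^\circ$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{realize} to $G\times G$ with parameter $(q,q^{-1})$ and $j(\mu,\nu)=\bar\mu^++\bar\nu^-$. By Propositions \ref{center} and \ref{model}, $\Z(\C)\cong\C(G',q')$ for a pair with triple $(\widehat\Lambda,\widehat\bq,\widehat\Pi)$. Now use Theorem \ref{main}, noting that $x^+=y^-$ exactly when $x=y$ lies in the radical of $b$.
\end{proof}

\begin{example}
For $G=SO_{2n+1}$ and $l=2$, the category $\V$ is that of super vector spaces. Then $\C$ is the category of supermodules over the exterior algebra on $2n$ generators. Theorem \ref{brpic} gives $\BrPic(\C)\cong PSp_{4n}\times\ZZ/2$, in agreement with \cite{BN}.
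\end{example}

\subsection{Tensor autoequivalences}

Assume that $\C$ is factorizable. We identify $\widehat\Lambda$ with $\Lambda\oplus\Lambda$, with the form $\bq(x)\bq(y)^{-1}$. Let $\Omega_\ot\subset\widehat\Omega$ be the stabilizer of the subgroup $K=\{(x,-x):x\in\Lambda\}$.

\begin{theorem}\label{nonbraided}
Suppose that $\C=\C(G,q)$ is factorizable. Then $\Pic(\C)\cong\Autbr(\C)$ is given by Theorem \ref{main}, and there is an exact sequence
\[
1\to\bP^\circ\to\Aut(\C)\to\Omega_\ot\to1.
\]
\end{theorem}

\begin{proof}
Only the exact sequence needs proof. Let $U:\Z(\C)=\C\bt\C^\rev\to\C$ be the forgetful functor, and let $i:\C\to\Z(\C)$ be the inclusion of the first factor. A tensor autoequivalence $F$ induces a braided autoequivalence $\Z(F)$ with $U\Z(F)=FU$. Let $\psi_F\in\widehat\Omega$ be its class.

If $\psi_F=1$, then $\Z(F)=F_1\bt F_2$ with $F_1,F_2\in\bP^\circ$, and so $F=U\Z(F)i=F_1$. Conversely, $\Z(F)=F\bt F$ for $F\in\bP^\circ$. Thus $\bP^\circ$ is the kernel of $F\mapsto\psi_F$. In particular, it is normal in $\Aut(\C)$.

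\emph{The image lies in $\Omega_\ot$.} By Lemmas \ref{normalize} and \ref{lift}, we may assume that $F$ is equivariant for two positive cocharacters. Then $F$ and $\Z(F)$ lift to graded equivalences, compatibly with $U$. By Lemma \ref{degrees}, they preserve lowest degrees, and $F$ preserves $A$. Grade each $L_x$ so that its lowest degree is $0$. By \eqref{homA},
\[
\Hom_{\C^\gr}(U(L_x\bt L_y),A)\ne0\iff x+y=0.
\]
Hence $\psi_F(K)=K$.

\emph{Every $\psi\in\Omega_\ot$ occurs.} Let $S$ be a standard autoequivalence of $\Z(\C)$ lifting $\psi$. The subgroups $\Lambda'=\psi(\Lambda\oplus0)$ and $\Lambda''=\psi(0\oplus\Lambda)$ are both complements to $K$. So each contains at most one of the elements $(\bar\alpha_j,0)$ and $(0,\bar\alpha_j)$. Since $\psi$ preserves $\widehat\Pi$, both elements lie in $\Lambda'\cup\Lambda''$. Hence exactly one of them lies in $\Lambda'$.

The subcategory $i(\C)$ consists of all objects with weights in $\Lambda\oplus0$. So $\D=Si(\C)$ consists of all objects with weights in $\Lambda'$. Let $M\in\D$. By Lemma \ref{reverse} and the formula for the coproduct, the operator $a_j$ on $U(M)$ is a combination of the corresponding operators of the two factors, with nonzero coefficients depending on the weight. One of those two operators vanishes, since its weight is not in $\Lambda'$. The same holds for $\delta_j$. Moreover, the sum map $\Lambda'\to\Lambda$ is bijective.

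It follows that $M$ and $U(M)$ have the same subobjects. Applying this to graphs of linear maps, we see that $U|_\D$ is fully faithful. Comparing Frobenius-Perron dimensions shows that $F=USi$ is a tensor autoequivalence of $\C$.

Both $\Z(F)i$ and $Si$ are braided lifts of $F$ to $\Z(\C)$. For each of them, the half-braiding of $F(M)$ with $F(N)$ is the image under $F$ of the braiding of $M$ with $N$. So the two lifts agree, and $\psi^{-1}\psi_F$ fixes $\Lambda\oplus0$ pointwise. It also preserves $K$ and the orthogonal complement $0\oplus\Lambda$. Hence $\psi_F=\psi$.
\end{proof}

\begin{example}
Let $G=SL_2$ and $\ell=2r$ with $4\mid r$. Then $\Lambda=\ZZ/2r$, $\bq(x)=\ee(x^2/4r)$, and $\bar\Pi=\{2\}$. By Theorem \ref{even}, $\Autbr(\C)=PGL_2$. The map $\psi(x,y)=(x+ry,\ y+rx)$ belongs to $\Omega_\ot$ and does not preserve $\Lambda\oplus0$. So $\C$ has a tensor autoequivalence that is not braided.
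\end{example}

\end{document}
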